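# The error term for squarefree values of $a^4+b^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanjaya and Wang counted the integers $|a|<X^3$, $|b|<X^4$ for which $\beta a^4+\alpha b^3$ is squarefree, with a main term of order $X^7$ and an error term $O(X^{6.992+\epsilon})$. We reduce the error term to $O(X^{9/2+\epsilon})$, and we show that it is not $o(X^4)$.

## 1. Introduction

An integer polynomial is expected to take squarefree values with a density equal to the product of its local densities. This was proved by Hooley [Ho] for cubics in one variable and by Greaves [Gre] for binary forms of degree at most six. A recent preprint [OA] treats irreducible quartics in one variable. Granville [Gra] and Poonen [Po] obtained general results from the $abc$-conjecture. Among polynomials of special shape, Baier and Browning [BB] handled $4a^3+27b^2$, and Bhargava, Shankar and Wang [BSW] handled the discriminant of a monic polynomial.

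Sanjaya and Wang [SW] settled the case of $F(a,b)=\beta a^4+\alpha b^3$, with pairs ordered by the height $H(a,b)=\max\{|a|^{1/3},|b|^{1/4}\}$. Their error term $O(X^{6.992+\epsilon})$ is the best that we know of in the literature. We replace the saving $X^{0.008}$ by $X^{5/2}$.

**Theorem 1.1.** *Fix nonzero integers $\alpha,\beta$ with $\gcd(\alpha,\beta)$ squarefree. Let $N(X;\alpha,\beta)$ count the $(a,b)\in\mathbb Z^2$ with $H(a,b)<X$ and $F(a,b)$ squarefree. Put $C(\alpha,\beta)=\prod_p(1-\rho(p^2)p^{-4})$, where $\rho(p^2)$ is the number of zeros of $F$ modulo $p^2$. Then*
$$N(X;\alpha,\beta)=4C(\alpha,\beta)X^7+O_{\alpha,\beta,\epsilon}(X^{9/2+\epsilon}).$$
*The error term is not $o(X^4)$.*

The factor $4$ comes from the area of the box, and is omitted in the arXiv version of [SW]. We expect the true exponent to be $4$, but we have not been able to prove this. Taking $(\alpha,\beta)=(256,-27)$ gives the following.

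**Theorem 1.2.** *The number of polynomials $x^4+ax+b\in\mathbb Z[x]$ with $H(a,b)<X$ and squarefree discriminant is*
$$\frac43\prod_{p\ge5}\Big(1-\frac2{p^2}+\frac1{p^3}\Big)X^7+O_\epsilon(X^{9/2+\epsilon}).$$

The tail estimate behind [SW] has the shape $X^{7+\epsilon}M^{-1/2}+X^{6.992+\epsilon}$. We improve both terms.

**Theorem 1.3.** *For $M\ge1$, the number of pairs with $H(a,b)<X$ such that $F(a,b)$ is nonzero and divisible by the square of a squarefree integer greater than $M$ is*
$$O_{\alpha,\beta,\epsilon}\big(X^{7+\epsilon}/M+X^{9/2+\epsilon}\big).$$

As in [SW], scaling the variables reduces these statements to a single polynomial. We use
$$\Delta(a,b)=b^3-27a^4,\qquad f(x)=x^4-4ax+b,$$
so that $f$ has discriminant $256\Delta$. Throughout, $m$ is a positive squarefree integer coprime to $6$, and
$$\mathcal W_m=\{(a,b)\in\mathbb Z^2: m^2\mid\Delta(a,b),\ \gcd(ab,m)=1\}.$$
This is weak divisibility in the sense of [BSW, SW]. Strong divisibility by $p^2$ means that $p$ divides both $a$ and $b$. We call $(a,b)$ *generic* if neither $f$ nor its resolvent $y^3-4by-16a^2$ has a rational root.

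**Theorem 1.4.**

(a) *Suppose that $\gcd(d,m)=1$ and $dm\le X^{5/2}$. Let $\mathcal R\subset[-X^3,X^3]\times[-X^4,X^4]$ be a product of intervals. The number of points of $\mathcal W_m\cap\mathcal R$ in any given class of $(\mathbb Z/d\mathbb Z)^2$ is*
$$\frac{\varphi(m)}{d^2m^3}\operatorname{Vol}(\mathcal R)+O_\epsilon\Big(\frac{X^{9/2+\epsilon}}{dm}\Big).$$

(b) *Suppose that $m\le X^{5/2}$. There are $O_\epsilon(X^{9/2+\epsilon}/m)$ generic $(a,b)\in\mathcal W_m$ of height less than $X$ such that $a$ and $b$ have a common squarefree divisor $d>X^{5/2}/m$ coprime to $6$.*

(c) *The set $\bigcup_{m>X^{5/2}}\mathcal W_m$ contains $O_\epsilon(X^{9/2+\epsilon})$ generic pairs of height less than $X$.*

Here are the methods and their origins. For (c), we follow [BSW, SW] in lifting a weakly divisible pair to a larger space. Our lift retains the vector that records $m$, so no sieve is needed to detect the lifts. For $m\le X^3$ we count them by the circle method. For $X^3<m\le X^4$ we pass to pairs of ternary quadratic forms, the space used by Bhargava [Bh1, Bh2] for quartic rings, and use a version of his averaging argument. The main observation is that, once the first form is fixed, the second lies on a quinary quadric whose relevant points are covered by $n$ lattices of index $\gg n^3$. Here $n$ is the leading coefficient of the first form. Covering a quadric by lattices is a familiar device (see [BHB]), as is counting modulo an auxiliary prime [Fu].

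Part (a) uses Poisson summation modulo $m^2$, as in [BB]. For (b), we pass a polynomial curve of solutions through each point of $\mathcal W_m$ and apply the resultant argument of Ekedahl [Ek] and Poonen [Po] along it. All three parts would have to be improved to go below $9/2$.

Section 2 constructs the lift. Sections 3 and 4 prove Theorem 1.4(c), Section 5 proves parts (a) and (b), and Section 6 deduces Theorems 1.1 and 1.3. We assume that $X$ is large, let $\epsilon$ vary from line to line, and use the divisor bound freely. We write $e(t)=e^{2\pi it}$, and $\|t\|_{\mathbb T}$ for the distance from $t$ to $\mathbb Z$.

## 2. Embedding into a space of binary forms

### 2.1. Double roots and generic pairs

**Lemma 2.1.** *A pair $(a,b)$ lies in $\mathcal W_m$ if and only if there is an integer $r$ coprime to $m$ with*
$$a\equiv r^3\pmod m,\qquad f(r)\equiv0\pmod{m^2}.\tag{1}$$
*The class of $r$ modulo $m$ is unique, and every representative satisfies (1).*

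**Proof.** If $(a,b)\in\mathcal W_m$, take $r\equiv b/(3a)\pmod{m^2}$. Conversely, (1) says that for some $j$,
$$(a,b)\equiv(r^3+mj,\ 3r^4+4rmj)\pmod{m^2}.\tag{2}$$
This gives $m^2\mid\Delta$ and $r\equiv b/(3a)\pmod m$. The last assertion holds because $m\mid f'(r)$. ∎

A generic pair has $ab\Delta\ne0$, and its polynomial $f$ is irreducible with Galois group $A_4$ or $S_4$.

**Lemma 2.2.** *There are $O(X^{4+\epsilon})$ nongeneric pairs of height less than $X$.*

**Proof.** We may assume $ab\ne0$. A rational root of $f$ divides $b$, and together with $b$ it determines $a$. A rational root of the resolvent divides $16a^2$, and together with $a$ it determines $b$. ∎

### 2.2. The lift

We write binary linear and quadratic forms as $\ell=\ell_1x+\ell_2y$ and $R=R_0x^2+2R_1xy+R_2y^2$. Let $\mathcal S$ be the lattice of $R$ with all $R_i\in\mathbb Z$. It carries the $\mathrm{SL}_2$-invariant pairing
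$$\langle R,S\rangle=R_0S_2-2R_1S_1+R_2S_0.$$

Fix $M\in[X^{5/2},X^4]$ and put $P=M^{1/2}/X$. Let $\mathcal N(M)$ count the triples $(m,a,b)$ with $M<m\le2M$ and $(a,b)\in\mathcal W_m$ generic of height less than $X$. Given such a triple, choose $r$ as in (1) and set
$$U=mx+ry,\qquad V=y,\qquad g=(U^4-4aUV^3+bV^4)/m^2,$$
$$R=mx^2+2rxy,\qquad S=-2r^2x^2-\frac{f'(r)}mxy-\frac{f(r)}{m^2}y^2,\qquad\tau=-\frac{r^2}m.$$
Then $R,S\in\mathcal S$, and direct calculation gives
$$g=R^2-V^2S,\qquad\langle R,R\rangle=\langle S,V^2\rangle,\tag{3}$$
$$R-\tau V^2=U^2/m,\qquad S-2\tau R+\tau^2V^2=V(4aU-bV)/m^2.\tag{4}$$
These identities survive any substitution in $\mathrm{SL}_2(\mathbb Z)$. After such a substitution, $(V,g)$ still determines $(m,a,b)$. Indeed, in any unimodular coordinates with $V=y$ we have $g(1,0)=m^2$ and $m^2g(x,1)=f(mx+r')$ for some $r'$, and $r'$ is read off from the cubic term.

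Let $s\ge1$ be a power of $2$. For a binary form $G$, let $\|G\|$ be the largest absolute value of a coefficient of $G(s^{1/2}x,s^{-1/2}y)$. Let $\mathcal L_s$ be the set of pairs $(V,g)$ obtained from our triples by a substitution after which
$$\|V\|\le c_0PX^{1/2},\qquad\|U\|\le c_0PX^{3/2},\tag{5}$$
where $c_0$ is a large constant. For these pairs, $\|g\|\ll X^2$ and
$$\|V\|\asymp PX^{1/2},\qquad\|R-\tau V^2\|\ll X,\qquad\|S-2\tau R+\tau^2V^2\|\ll X/P^2.\tag{6}$$
The lower bound for $\|V\|$ follows from $m\ll\|U\|\|V\|$. Genericity gives $g(1,0)\ne0$, so $\mathcal L_s$ is empty unless $s\ll X$.

**Proposition 2.3.** *We have $\mathcal N(M)\le\sum_{s\ll X}s^{-1}\#\mathcal L_s$.*

**Proof.** The region $|V|\le PX^{1/2}$, $|U|\le PX^{3/2}$ in $\mathbb R^2$ has area $4M/m\asymp1$. By Minkowski's theorem, $\mathbb Z^2$ has a positively oriented basis whose lengths in the associated norm are $\asymp s^{-1/2}$ and $\asymp s^{1/2}$, for some $s$. In this basis (5) holds. It continues to hold after each substitution $x\mapsto x+jy$ with $0\le j<s$. The resulting $s$ quartic forms are distinct because $g(1,0)\ne0$. ∎

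## 3. Counting medium moduli using the circle method

**Proposition 3.1.** *If $X^{5/2}\le M\le X^3$, then $\#\mathcal L_s\ll sX^{9/2+\epsilon}$.*

**Proof.** Here $X^{1/4}\le P\le X^{1/2}$. Put $W=X/P^2\ge1$. For $j\in\mathbb Z$, the change
$$(R,S,\tau)\mapsto(R+jV^2,\ S+2jR+j^2V^2,\ \tau+j)$$
preserves (3) and (6). Moving $\tau$ by at most $P^{-2}$ affects only the constants in (6). We may therefore take $\tau$ to be one of the $O(P^2)$ multiples of $P^{-2}$ in $[0,1]$. There are $O(P^2X)$ choices for the primitive form $V$. Fix $V$ and $\tau$, and let $N(V,\tau)$ count the $(R,S)\in\mathcal S^2$ satisfying (6) and $\langle R,R\rangle=\langle S,V^2\rangle$.

With $c$ a large constant, put
$$\phi(S)=\prod_{i=0}^2\max\Big\{0,1-\frac{|S_i|}{cs^{i-1}W}\Big\},\qquad\nu(\vartheta)=\sum_{S\in\mathcal S}\phi(S)e(-\vartheta\langle S,V^2\rangle).$$
Since $\widehat\phi\ge0$, Poisson summation writes $\nu(\vartheta)$ as a sum of nonnegative terms. Replacing $\phi(S)$ by $\phi(S-2\tau R+\tau^2V^2)$ multiplies each term by $e(\cdot)$ of a real affine function of $R$. Hence
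$$N(V,\tau)\ll\int_0^1\nu\,\Theta\,d\vartheta,\qquad\Theta(\vartheta)=\sup_{\gamma\in\mathbb R^3}\Big|\sum_{\|R-\tau V^2\|\le cX}e\big(\vartheta(2R_0R_2-2R_1^2)+\gamma\cdot R\big)\Big|.$$

Let $\Psi(\vartheta)$ count the integers $|n|\le X$ with $\|4n\vartheta\|_{\mathbb T}<1/(2X)$. All nonzero such $n$ give the same rational approximation to $4\vartheta$. So they are the multiples $jk$, $|j|\le L$, of a single $k\geq1$. Thus $\Psi=2L+1$, and if $L\ge1$ then $k\le X/L$ and $\|4k\vartheta\|_{\mathbb T}<1/(2XL)$.

By Weyl differencing and the pigeonhole principle, the sum over $R_1$ is $\ll(X\Psi\log X)^{1/2}$. Summing first over $R_2$ and using the same principle bounds the sum over $R_0,R_2$ by
$$\ll Xs\log X\cdot\#\{|n|\le X/s:\|4n\vartheta\|_{\mathbb T}<1/(2Xs)\}\ll X(s+\Psi)\log X.$$
The last step holds because $sn$ is counted by $\Psi$ for every $n$ in the set. Therefore $\Theta\ll X^{3/2+\epsilon}(s\Psi+\Psi^{3/2})$.

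Let $\nu_1\ll W^2(W+s)$ be the number of $S\in\mathcal S$ in the support of $\phi$. Let $\nu_0$ be the number of these with $\langle S,V^2\rangle=0$, so that $\int\nu\le\nu_0$. For $1\le L\le X$, majorize each condition $\|4k\vartheta\|_{\mathbb T}<1/(2XL)$ by a Fejér kernel. This gives
$$\int_{\Psi\geq2L+1}\nu\,d\vartheta\ll\frac1{XL}\sum_{k\le X/L}\#\{(n,S):\phi(S)>0,\ 4kn=\langle S,V^2\rangle\}\ll\frac{\nu_0}{L^2}+\frac{X^\epsilon\nu_1}{XL}.$$
Summing dyadically over $L$, we obtain
$$\frac{N(V,\tau)}s\ll X^{3/2+\epsilon}\Big(\nu_0+\frac{\nu_1}X+\frac{\nu_1}{sX^{1/2}}\Big)\ll X^{3/2+\epsilon}\big(\nu_0+W^2+W^3X^{-1/2}\big).$$

The equation $\langle S,V^2\rangle=0$ says that $V$ divides $S$. A nonzero $S$ has at most four primitive linear factors, so $\sum_V\nu_0\ll P^2X+\nu_1\ll P^2XW^2$. Summing over $V$ and $\tau$ gives
$$s^{-1}\#\mathcal L_s\ll P^4X^{5/2+\epsilon}(W^2+W^3X^{-1/2})=X^{9/2+\epsilon}+X^{5+\epsilon}P^{-2}\ll X^{9/2+\epsilon}.\qquad∎$$

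## 4. Averaging and counting large moduli

**Proposition 4.1.** *If $X^3\le M\le X^4$, then $\#\mathcal L_s\ll sX^{9/2+\epsilon}$.*

The proof occupies Sections 4.1–4.3. We now have $X^{1/2}\le P\le X$, and we put
$$W=X/P\geq1,\qquad G=(X/s)^{1/2}\gg1,\qquad\kappa=P^{1/2}X^{-1/4}\geq1.$$

### 4.1. Pairs of ternary quadratic forms

Let $\mathcal T\simeq\mathbb Z^6$ be the lattice of forms $B=n_Bz^2+2z\ell_B+q_B$, with $n_B\in\mathbb Z$, $\ell_B$ an integral linear form, and $q_B\in\mathcal S$. For a real linear form $\sigma=\sigma_1x+\sigma_2y$, define a norm on $\mathcal T\otimes\mathbb R$ by
$$\|B\|_\sigma=\max\Big\{\frac{|n_B|}P,\ \frac{\|\ell_B+n_B\sigma\|}{X^{1/2}},\ \frac{\|q_B+2\sigma\ell_B+n_B\sigma^2\|}W\Big\}.$$
Its unit ball has volume $\asymp X^4/P^2$.

Given $A=nz^2+2z\ell+q\in\mathcal T$ with $n\ge1$, and given $B$, define
$$D=\ell^2-nq,\qquad V=n\ell_B-n_B\ell,\qquad T=n(n_Bq-nq_B)+2\ell V,$$
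$$n^2Q(B)=\langle T,T\rangle-4\langle D,V^2\rangle,\qquad4n^2g=T^2-4DV^2.\tag{7}$$
These quantities are unchanged by $z\mapsto z+\sigma$, and by adding a multiple of $A$ to $B$. With $w(B)=\ell_1\ell_{B,2}-\ell_2\ell_{B,1}$, expansion gives
$$Q(B)=\langle n_Bq-nq_B,\,n_Bq-nq_B\rangle-6w(B)^2+4\langle q,V\ell_B\rangle-4\langle q_B,V\ell\rangle.$$
So $Q$ is an integral quadratic form on $\mathcal T/\mathbb ZA$. The map $B\mapsto(V,T)$ has kernel $\mathbb RA$, so $Q$ is nondegenerate when $\det D=n\det A$ is nonzero.

Let $\lambda\le1$ be a power of $2$. Call $(A,B)$ *admissible* for $(\lambda,\sigma)$ if the following hold, with suitable fixed implied constants.

1. $1\le n\le\lambda P$, $\ \|A\|_\sigma\ll\lambda$, $\ n/P+\|\ell+n\sigma\|X^{-1/2}\gg\lambda$, $\ \gcd(n,\ell_1,\ell_2)=1$, and $\det A\ne0$.
2. $\|B-\xi A\|_\sigma\ll1/\lambda$ for some $\xi\in\mathbb R$, $\ \gcd(n,n_B)=1$, $\ Q(B)=0$, and $g(1,0)\ne0$.

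Condition 1 gives $1\le|\det A|\ll\lambda^3X^2/P$, so $\lambda\gg X^{-1/2}$. Let $N_\lambda(\sigma)$ count the admissible pairs $(A,B+\mathbb ZA)$.

**Lemma 4.2.** *We have $\displaystyle\#\mathcal L_s\ll\frac{P^2}X\sum_\lambda\int_{[0,1]^2}N_\lambda(\sigma)\,d\sigma$.*

**Proof.** Take $(V,g)\in\mathcal L_s$, with its associated $R,S,\tau$. By Dirichlet's theorem there are coprime $n,k$ with $1\le n\le P$ such that $\eta=n\tau-k$ satisfies $|\eta|\le1/P$. Choose $n',k'$ with $n'k-nk'=1$, and put
$$A^*=z^2-S,\quad B^*=2zV-2R,\quad A=nA^*-kB^*,\quad B=n'A^*-k'B^*.$$
Then $\ell=-kV$, $T=2nR-2kV^2$ and $D=k^2V^2-2knR+n^2S$. By (3), we have $Q(B)=0$, and the forms $V,g$ attached to $(A,B)$ are the original ones. By (4),
$$D=(n/m)^2\big(y_0U^2+4aUV+(y_0^2/4-b)V^2\big),\qquad y_0=2\eta m/n\in\mathbb Q.$$
Thus $\det D$ is a nonzero multiple of $y_0^3-4by_0-16a^2$, which is nonzero by genericity.

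Take $\sigma=\tau V$. By (6), the forms $P(A^*-\tau B^*)$ and $B^*/P$ have norm $O(1)$. With respect to these two forms, $A$ has coordinates $(n/P,\eta P)$, and the determinant of $A$ and $B$ is $1$. Also $\ell+n\sigma=\eta V$. Hence $(A,B)$ is admissible, with $\lambda$ the least power of $2$ that is at least $\max\{n/P,|\eta|P\}$.

Admissibility persists when $\sigma$ is moved by a form of norm at most $X^{1/2}/P$. So it holds on a set of $\sigma$ of measure $\gg X/P^2$. Finally, for integral linear forms $j$, the substitutions $z\mapsto z+j$ act freely on pairs, preserve $(V,g)$, and translate this set by $-j$. Folding the set into $[0,1]^2$ proves the lemma. ∎

### 4.2. Counting on a quinary quadric

**Lemma 4.3.** *Let $Q$ be a nondegenerate quadratic form in five variables with integer coefficients of size $X^{O(1)}$. Let $\Omega$ be a symmetric convex body lying between the balls of radii $X^{-O(1)}$ and $X^{O(1)}$. For $1\le Y\le X^{O(1)}$,*
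$$\#\{\mathbf x\in\mathbb Z^5\cap\Omega:Q(\mathbf x)=0\}\ll X^\epsilon\big(Y^{-1}\operatorname{Vol}(\Omega)+Y^2\,\#(\mathbb Z^5\cap Y^{-1}\Omega)\big).$$

**Proof.** In a reduced basis, $\Omega$ lies in a box $|x_i|\le Z_i$ with $Z_1\ge\dots\ge Z_5$ and
$$\prod Z_i\ll\operatorname{Vol}(\Omega),\qquad\prod(1+Z_i/Y)\ll\#(\mathbb Z^5\cap Y^{-1}\Omega).$$
The coefficients of $Q$ remain of size $X^{O(1)}$.

Suppose first that $Z_5\ge1$. Choose a prime $p\nmid2\det Q$ with $Y\le p\ll YX^\epsilon$. Since the number of variables is odd, evaluating Gauss sums gives
$$\sum_{\mathbf x\bmod p,\ p\mid Q(\mathbf x)}e(\mathbf c\cdot\mathbf x/p)=p^4\,\mathbf 1_{p\mid\mathbf c}+O(p^2).$$
Majorize the box by a function whose Fourier transform is supported in $|\xi_i|\le1/Z_i$. By Poisson summation, the number of points with $p\mid Q(\mathbf x)$ is
$$\ll p^{-5}\prod Z_i\cdot\Big(p^4+p^2\prod(1+p/Z_i)\Big)=p^{-1}\prod Z_i+p^2\prod(1+Z_i/p),$$
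as required.

If $Z_5<1$, then $x_5=0$, and the restriction of $Q$ to this hyperplane has rank at least $3$. It suffices to show that each cube of side $Y$ in the hyperplane contains $O(Y^2X^\epsilon)$ zeros. After a bounded unimodular substitution, $Q(x_1,x_2,0,0,0)$ is nondegenerate. Completing the square turns the equation into $Q_1(x_1',x_2')=Q_2(x_3,x_4)$, with $Q_1$ nondegenerate and $Q_2\ne0$. Each $(x_3,x_4)$ with $Q_2(x_3,x_4)\ne0$ gives $O(X^\epsilon)$ solutions. Each of the remaining $O(Y)$ pairs gives $O(Y)$ solutions. ∎

**Lemma 4.4.** *Put $Z=\kappa X+(X^4\lambda^{-4}P^{-2})^{1/3}$. There is a function $E^*\ge0$ on $[0,1]^2$ with $\int E^*\ll X^\epsilon$ and the following property. For each $\sigma\in[0,1]^2$ and each $A$ satisfying condition 1, the number of classes $B+\mathbb ZA$ satisfying condition 2 is*
$$\ll\frac{X^\epsilon Z^2}n\Big(E^*(\sigma)+\frac s\lambda\gcd(n,D_0)\Big).$$

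**Proof.** *Step 1: covering by lattices.* Write $Q(B,B')=Q(B+B')-Q(B)-Q(B')$. Each admissible $B$ has $w(B)\equiv un_B\pmod n$ for a unique class $u$. For each $u$ that occurs, choose one such form $B_u$, and let
$$L_u=\{B\in\mathcal T/\mathbb ZA:\ w(B)\equiv un_B\ (\mathrm{mod}\ n),\ \ Q(B_u,B)\equiv0\ (\mathrm{mod}\ n^2)\}.$$

We claim that $L_u$ contains every admissible $B$ belonging to $u$. Choose $t$ coprime to $n$ and $t'\in\mathbb Z$ so that $C=B-tB_u-t'A$ has $n_C=0$. Then $n\mid w(C)$, so $\ell_C$ is a multiple of $\ell$ modulo $n$. The form $nB_u-n_{B_u}A$ has leading coefficient $0$, and its linear part is a unit multiple of $\ell$ modulo $n$. Adding a multiple of it to $C$, we may also arrange that $n\mid\ell_C$. The forms $V$ and $T$ attached to $C$ are now divisible by $n^2$, so $n^2\mid Q(C)$ by (7). The claim follows from
$$0=Q(B)=tQ(B_u,C)+Q(C),\qquad Q(B_u,C)=Q(B_u,B).$$

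If $C=q_C$ does not involve $z$, then (7) gives
$$Q(B_u,C)=-2\langle T(B_u),q_C\rangle\equiv4n_{B_u}\langle\ell^2,q_C\rangle\pmod{2n}.\tag{8}$$
The content of this linear form in $q_C$ therefore has greatest common divisor at most $4$ with $n^2$. Hence $L_u$ has index at least $n^3/4$.

Let $\Omega$ be the image in $(\mathcal T\otimes\mathbb R)/\mathbb RA$ of the ball of radius $O(1/\lambda)$ in condition 2. Above each point of $\Omega$, the doubled ball contains a segment of length $\gg\lambda^{-2}$, in units of $A$. So $\Omega$ has volume $\ll\lambda^{-4}X^4P^{-2}\le Z^3$ relative to $\mathcal T/\mathbb ZA$. Apply Lemma 4.3 to each $L_u$, with $Y=Z/n\ge1$. The number of admissible classes is
$$\ll X^\epsilon Y^2\sum_u\#(L_u\cap Y^{-1}\Omega).\tag{9}$$

*Step 2: short vectors.* Represent classes by forms with $0\le n_B<n$. Let $C$ be the difference of two points of $Y^{-1}\Omega$ with the same $n_B$. Then $C=\xi A+C'$ with $\|C'\|_\sigma\ll n/(\lambda\kappa X)$. Since $n_C=0$, we have $|\xi|\ll P/(\lambda\kappa X)$, and so $\|C\|_\sigma\ll P/(\kappa X)$. It follows that
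$$\|\ell_C\|\ll\kappa,\qquad\|q_C+2\sigma\ell_C\|\ll1/\kappa.\tag{10}$$
Let $E(\sigma)$ be the number of integral $\ell_C$ satisfying (10) for some $q_C\in\mathcal S$. For each $n_B$, at most $E(\sigma)$ values of $\ell_B$ occur in (9). Each pair $(n_B,\ell_B)$ is compatible with at most $\gcd(n,n_B)$ classes $u$.

Suppose in addition that $\ell_C=0$ and $C\in L_u$. The lower bound in condition 1 now gives $|\xi|\lambda\ll\|C'\|_\sigma$. Hence $\|q_C\|\ll n/(\lambda\kappa P)\le1$. So $q_{C,0}$ and $q_{C,1}$ take $O(1)$ values, and $|q_{C,2}|\ll sn/(\lambda\kappa P)$. By (8), the first two coordinates determine $q_{C,2}$ modulo $n/\gcd(n,4\ell_1^2)$. As $D_0\equiv\ell_1^2\pmod n$, we conclude that
$$\sum_u\#(L_u\cap Y^{-1}\Omega)\ll n^{1+\epsilon}E(\sigma)\Big(1+\frac{s\gcd(n,D_0)}{\lambda\kappa P}\Big).\tag{11}$$

*Step 3: the size of $E$.* Trivially $E\ll\kappa(\kappa+s^{1/2})\ll\kappa P$. Write $\ell_C=l_1x+l_2y$, and split $E=E_0+E_1$ according as $l_1=0$ or $l_1\ne0$.

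There are $O(\kappa^2)$ forms with $l_1\ne0$. Each requires $\|2l_1\sigma_1\|_{\mathbb T}\ll1/\kappa$ and $\|l_2\sigma_1+l_1\sigma_2\|_{\mathbb T}\ll1/\kappa$, which hold on a set of measure $O(\kappa^{-2})$. Thus $\int E_1\ll1$.

The forms counted by $E_0$ have $|l_2|\ll\kappa s^{1/2}$ and $\|l_2\sigma_1\|_{\mathbb T}\ll1/\kappa$. Two nonzero integers $l,l'$ both satisfy the latter condition on a set of measure
$$\ll\kappa^{-2}+\kappa^{-1}\gcd(l,l')/\max\{|l|,|l'|\}.$$
Thus $\int E_0^2\ll sX^\epsilon$. Put $E^*=E_1+E_0^2/s$. Then $E\le s+E^*$, and the lemma follows from (9) and (11). ∎

### 4.3. Proof of Proposition 4.1

Fix one of the $O(\log X)$ values of $\lambda$. Put $t=\ell_1+n\sigma_1$ and $h=n\lambda W/s\le\lambda^2G^2$. Condition 1 implies
$$|t|\ll\lambda G,\qquad|D_0-t^2|\ll h,\qquad D_0\equiv\ell_1^2\pmod n.\tag{12}$$
The triple $(n,\ell_1,D_0)$ determines $q_0$. Given this triple and $\sigma$, the number of choices for $(\ell_2,q_1,q_2)$ is
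$$\ll N_2:=\lambda X^{1/2}s^{3/2}(1+\lambda W)^2,$$
where we used $\lambda X^{1/2}\gg1$.

The number of square roots of $D_0$ modulo $n$ is $\ll n^\epsilon n_*$, where $n_*^2$ is the largest square dividing $n$. Note that $\sum_{n\le X}n_*/n\ll X^\epsilon$. For fixed $n$ and $D_0$, changing variables from $\sigma_1$ to $t$ gives
$$\int_0^1\#\{\ell_1\text{ satisfying (12)}\}\,d\sigma_1\ll\frac{X^\epsilon n_*}n\cdot\begin{cases}h|D_0|^{-1/2},&D_0\ne0,\\h^{1/2},&D_0=0.\end{cases}\tag{13}$$

*The case $D_0\ne0$.* For each $n$ and $\sigma$ there are $O(G(1+\lambda W))$ choices for $(\ell_1,q_0)$. We use this for the term $E^*$ in Lemma 4.4, and (13) for the other term. Then
$$\int\sum_{n,\ell_1,D_0}\frac1n\Big(E^*+\frac s\lambda\gcd(n,D_0)\Big)d\sigma\ll X^\epsilon G(1+\lambda W)+X^\epsilon W\sum_{n\le X}\frac{n_*}n\sum_{0<|D_0|\ll\lambda^2G^2}\frac{\gcd(n,D_0)}{|D_0|^{1/2}},$$
which is $\ll X^\epsilon G(1+\lambda W)$. By Lemma 4.2, the contribution to $s^{-1}\#\mathcal L_s$ is, up to a factor $X^\epsilon$,
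$$\frac{P^2}{Xs}Z^2N_2G(1+\lambda W)=\lambda P^2Z^2(1+\lambda W)^3\ll P^2\kappa^2X^2W^3+P^{2/3}X^{8/3}(\lambda^{-5/3}+W^3).$$
The first term equals $X^{9/2}$. The others are $O(X^{25/6})$ and $X^{17/3}P^{-7/3}\le X^{9/2}$.

*The case $D_0=0$.* Now $T_0^2=4n^2g(1,0)\ne0$. The form $Q(B)$ is linear in $q_{B,2}$ with coefficient $-2T_0$, so the other five coordinates of $B$ determine $q_{B,2}$. Each admissible class has $\gg\lambda^{-2}$ representatives with $\|B\|_\sigma\ll1/\lambda$. The number of classes for a given $A$ is therefore
$$\ll\lambda^2\cdot\frac P\lambda\cdot\frac X{\lambda^2}\cdot\frac{W^2}{\lambda^2}=\frac{PXW^2}{\lambda^3}.$$
The sum of (13) over $n$ is $O(X^\epsilon\lambda G)$. Up to a factor $X^\epsilon$, the contribution is thus
$$\frac{P^2}{Xs}\cdot\lambda G\cdot N_2\cdot\frac{PXW^2}{\lambda^3}=\frac{PX^3(1+\lambda W)^2}\lambda\ll\frac{PX^3}\lambda+\frac{X^5}P\ll X^{9/2}.\qquad∎$$

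### 4.4. Proof of Theorem 1.4(c)

Propositions 2.3, 3.1 and 4.1 deal with $m\le X^4$. For $m>X^4$ we quote two results.

- There are $O(Y^{1+\epsilon})$ quartic fields with Galois group $S_4$ or $A_4$ and absolute discriminant at most $Y$ ([Bh2] and [Ba], respectively).
- A nonsingular integral ternary quadratic form has $O_\epsilon((Z_1Z_2Z_3)^{1/3+\epsilon})$ primitive zeros with $|x_i|\le Z_i$, uniformly in the form and in $Z_i\ge1$ ([HB, Theorem 3]).

Let $(a,b)\in\mathcal W_m$ be generic, let $\theta$ be a root of $f$, and put $K=\mathbb Q(\theta)$. Write $\theta=j\theta'$, with $j\geq1$ and $\theta'$ primitive in the trace-zero lattice of $\mathcal O_K$. Then $j^4\mid b$, so $\gcd(j,m)=1$. By (1) and Dedekind's criterion, every prime factor of $m$ divides $[\mathcal O_K:\mathbb Z[\theta']]$. The conjugates of $\theta'$ are $O(X/j)$, so
$$|\operatorname{disc}K|\ll(X/j)^{12}m^{-2}\le X^4j^{-12}.$$

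The trace-zero lattice has rank $3$ and covolume $\asymp|\operatorname{disc}K|^{1/2}$. In a reduced basis, $\theta'$ lies in a box with $Z_i\ll X$ and $Z_1Z_2Z_3\ll X^3|\operatorname{disc}K|^{-1/2}$. It is a primitive zero of the nonsingular form $\operatorname{Tr}(\theta'^2)$. If some $Z_i<1$, there are $O(1)$ such zeros. So each $(j,K)$ gives $O(1+X^{1+\epsilon}|\operatorname{disc}K|^{-1/6})$ pairs. Summing over $K$ and $j$ gives $O(X^{13/3+\epsilon})$. ∎

## 5. Counting small moduli

### 5.1. Proof of Theorem 1.4(a)

Put $\delta=dm/X^{5/2}$ and $K=dm^2/X^4$. Bound the indicator function of $\mathcal R$ above and below by products $w_1(a/X^3)w_2(b/X^4)$, where the $w_i$ are smooth with transitions of width $\delta$. We may take $\int|w_i^{(j)}|\ll_j\delta^{1-j}$ for $j\ge1$.

Let $(a_0,b_0)$ be the given class modulo $d$. By Poisson summation and (2), the smoothed count is
$$\frac m{XK^2}\sum_{h,k}\widehat w_1\Big(\frac h{XK}\Big)\widehat w_2\Big(\frac kK\Big)e\Big(\frac{\overline m^2(ha_0+kb_0)}d\Big)\sum_{\substack{r\bmod m,\ (r,m)=1\\m\mid h+4kr}}e\Big(\frac{\overline d(hr^3+3kr^4)}{m^2}\Big),$$
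where bars denote inverses modulo the denominators. The term $h=k=0$ gives the main term, with error $O(\delta X^7/(dm)^2)=O(X^{9/2}/(dm))$.

We have $\widehat w_i(t)\ll\min\{1,|t|^{-1}\}$. With negligible error, we may restrict to $|k|\le k_0$ and $|h|\le Xk_0$, where $k_0=mX^{-3/2+\epsilon}$. Note that $dk_0\le X^{1+\epsilon}$. The terms with $k=0$, $h\ne0$ have $m\mid h$ and contribute $O(X^{4+\epsilon}/(dm))$. By conjugation, it remains to treat $k>0$.

Write $h=mz-4kr$. The pairs $(h,r\bmod m)$ then correspond to $1\le z\le4k$ and $r\in\mathbb Z$. With $\xi=r-mz/(4k)=-h/(4k)$, we have
$$hr^3+3kr^4=mzr^3-kr^4=\frac{3m^2z^2}{8k}\xi^2-k\xi^4+(\text{linear in }\xi).$$
Remove the condition $(r,m)=1$ by Möbius inversion over $m_1\mid(r,m)$. Then split $r$ into $d$ progressions $r=r_1+dm_1n$. On each progression, the phase is congruent modulo $1$ to
$$\frac{3z^2dm_1^2}{8k}n^2-\frac{k\xi^4}{dm^2}+(\text{linear in }n).$$

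The second derivative of $k\xi^4/(dm^2)$ in $\xi$ is $\ll X^2k_0^2/(kdm^2)\ll X^\epsilon(kd)^{-2}$. On a $\xi$-interval of length $kd$, this term is therefore linear up to a function of total variation $O(X^\epsilon)$. Such an interval contains at most $k/m_1+1$ values of $n$, and $\gcd(8k,3z^2dm_1^2)\ll dm_1^2\gcd(k,z)^2$. Weyl's inequality for quadratic phases and partial summation bound the sum over the interval by $O(X^\epsilon(kd)^{1/2}\gcd(k,z))$.

Now sum over these intervals, over the progressions, and over $m_1$ and $z$. For $h$ in any interval of length $h_0$, and with any additional linear phase in $h$, the unweighted sum over $h$ and $r$ is
$$\ll X^\epsilon\big(h_0(d/k)^{1/2}+(kd)^{3/2}\big).$$
To restore the weight, use $\widehat w_1(t)=\int w_1(y)e(-yt)\,dy$ for $|t|\le1$, and $\widehat w_1(t)=(2\pi it)^{-1}\int w_1'(y)e(-yt)\,dy$ on dyadic ranges of $|t|>1$. The weighted sum satisfies the same bound with $h_0=XK$. The total error from $k\ne0$ is therefore
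$$\ll\frac{mX^\epsilon}{XK^2}\sum_{1\le k\le k_0}\min\Big\{1,\frac Kk\Big\}\Big(\frac{XKd^{1/2}}{k^{1/2}}+(kd)^{3/2}\Big)\ll X^\epsilon\Big(X^2+\frac{X^3(dk_0)^{3/2}}{dm}\Big)\ll\frac{X^{9/2+\epsilon}}{dm}.\qquad∎$$

### 5.2. Proof of Theorem 1.4(b)

Put $J=X^{5/2}/m$, and call the pairs to be counted *bad*. We must show that there are $O(JX^{2+\epsilon})$ of them. By part (a),
$$\#\{(a,b)\in\mathcal W_m:H(a,b)\ll X\}\ll J^2X^{2+\epsilon},\tag{14}$$
so we may assume $J>X^\epsilon$.

Given $d$ and a nonzero multiple $a$ of $d$, the integer $b$ lies in at most $3^{\omega(m)}$ classes modulo $dm^2$. Summing over $J<d\le X^3$ gives $O(X^{7+\epsilon}/(Jm^2)+X^{3+\epsilon})$ bad pairs, which suffices when $m\le X^{3/2}$. From now on $m>X^{3/2}$, and so $J<X$.

*Curves of solutions.* For $v=(n,u,a_1,b_1)$, put
$$|v|=\max\{|n|/X,\ |u|/X^2,\ |a_1|/X^3,\ |b_1|/X^4\},$$
$$\Phi(v)=(a_1+3nu+n^3,\ \ b_1+4na_1+6u^2+12n^2u+3n^4).$$
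Let $\mathbf p=(a,b)\in\mathcal W_m$, with $r$ as in (1), and write $(a(t),b(t))=\mathbf p+\Phi(tv)$. Then
$$a(t)-(r+nt)^3=(a-r^3)+(a_1-3r^2n)t+3n(u-rn)t^2,$$
$$(r+nt)^4-4a(t)(r+nt)+b(t)=f(r)+\big(b_1-4ra_1+4n(r^3-a)\big)t+6(u-rn)^2t^2.$$
These polynomials are divisible by $m$ and $m^2$, respectively, exactly when $v$ lies in the lattice $\Gamma_{\mathbf p}\subset\mathbb Z^4$ defined by
$$u\equiv rn,\quad a_1\equiv3r^2n\pmod m,\qquad b_1\equiv4ra_1-4n(r^3-a)\pmod{m^2}.$$
This lattice has index $m^4$ and is independent of the representative $r$. By Minkowski's theorem, a shortest nonzero vector $v\in\Gamma_{\mathbf p}$ has $|v|\le m/X^{5/2}=1/J$. Fix such a $v$ for each bad $\mathbf p$. Call $\mathbf p$ *exceptional* if $a(t)$ and $b(t)$ have a common complex root.

Expansion gives $\Phi(v+v')=\Phi(v)+\Phi(\mathsf T_vv')$, where $\mathsf T_v$ is the unipotent linear map
$$\mathsf T_vv'=\big(n',\ u'+nn',\ a_1'+3nu'+3(u+n^2)n',\ b_1'+4na_1'+12(u+n^2)u'+(4a_1+24nu+12n^3)n'\big).$$
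If $|v|\le1$, then $\mathsf T_v$ and its inverse have norm $O(1)$. If $v\in\Gamma_{\mathbf p}$ and $\gcd(r+n,m)=1$, then $\mathbf p+\Phi(v)\in\mathcal W_m$. In this case the description above, applied to $v+tv'$, shows that $\mathsf T_v\Gamma_{\mathbf p}\subset\Gamma_{\mathbf p+\Phi(v)}$. Equality holds because the indices agree.

*Nonexceptional pairs.* For each such $\mathbf p$ there are $\gg JX^{-\epsilon}$ integers $0\le j\le J$ with $\gcd(r+nj,m)=1$. For each of these, put
$$\mathbf p'=\mathbf p+\Phi(jv),\qquad v'=\mathsf T_{jv}v,$$
so that $\mathbf p=\mathbf p'+\Phi(-jv')$. The point $\mathbf p'$ is counted by (14). The vector $v'$ is primitive in $\Gamma_{\mathbf p'}$, and its length is within a constant factor of the minimum. So each $\mathbf p'$ allows only $O(1)$ vectors $v'$.

Fix $\mathbf p'$ and $v'$. The two components of $\mathbf p'+\Phi(tv')$ are coprime in $\mathbb Q[t]$. Any common divisor $d$ of their values therefore divides a fixed nonzero integer of size $X^{O(1)}$, which leaves $O(X^\epsilon)$ choices for $d$.

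The divisor $d$ of a bad pair is coprime to $6m$. The two polynomials cannot both vanish identically modulo a prime $p\mid d$, since that would force $v'/p\in\Gamma_{\mathbf p'}$. Hence $j$ lies in at most $4^{\omega(d)}$ classes modulo $d$. As $d>J$, there are $O(X^\epsilon)$ choices for $j$. Comparing the two counts of $(\mathbf p,j)$ and using (14), we find $O(JX^{2+\epsilon})$ nonexceptional bad pairs.

*Exceptional pairs.* Suppose that $n=0$. Then $m\mid u$ and $|u|\le X^2/J<m$, so $u=0$. The common root gives $ab_1=ba_1$. We also have $m\mid a_1$, $b_1\equiv4ra_1\pmod{m^2}$ and $(a,b)\equiv(r^3,3r^4)\pmod m$. Together these give $m^2\mid a_1$. Since $|a_1|\le X^3<m^2$, we get $a_1=b_1=0$, a contradiction.

Thus $n\ne0$. In the variable $y=u+n^2t$,
$$n^3a(t)=y^3+\gamma_1y+\gamma_0,\qquad n^4b(t)=3y^4+4\gamma_1y^2+(\text{linear in }y),$$
where $\gamma_1=na_1-3u^2$ and $\gamma_0=n^3a-nua_1+2u^3$. Both $\gamma_0$ and $\gamma_1$ are divisible by $m$.

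If the cubic is irreducible, it divides the quartic, and the quotient must be $3y$. Hence $\gamma_1=0$ and $nb=3ua$. So $u\ne0$ and $n\mid3u^2$, which leaves $O(X^{2+\epsilon})$ choices for $(n,u)$. Each fixes coprime integers $a',b'$ with $(a,b)=c(a',b')$ for some integer $c$. The congruence $b'^3\equiv27ca'^4\pmod{m^2}$ and the bound $|c|<m^2$ leave $O(1)$ choices for $c$.

Otherwise the cubic has an integer root. This root is divisible by $m$, and has size
$$\ll|\gamma_1|^{1/2}+|\gamma_0|^{1/3}\ll X^2/J=mX^{-1/2}.$$
So it is zero, and $n^3a=u(na_1-2u^2)$. It follows that $u\ne0$, that $n\mid2u^3$, and that $u'=|u|/\gcd(u,n^3)$ divides $a$. In particular $\gcd(u',m)=1$. Since $n^3a\equiv u^3\pmod m$, the integer $a$ lies in a single class modulo $u'm/\gcd(m,n)$. The number of possible $a$ is thus
$$\ll\sum_{\substack{0<|n|\le X/J,\ 0<|u|\le X^2\\n\mid2u^3}}\Big(1+\frac{X^3\gcd(m,n)}{u'm}\Big)\ll X^\epsilon\Big(X^2+\frac{X^4}{Jm}\Big)\ll X^{2+\epsilon}.$$
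Each $a$ allows $O(X^\epsilon(1+X^4/m^2))=O(X^\epsilon J)$ values of $b$. This completes the proof. ∎

## 6. Proof of Theorem 1.1 and Theorem 1.3

Implied constants now depend on $\alpha$ and $\beta$. Put $c=6|\alpha\beta|$ and $\iota(a,b)=(\alpha^2\beta a,-3\alpha^3\beta b)$, so that
$$\Delta(\iota(a,b))=-27\alpha^8\beta^3F(a,b).$$
The map $\iota$ increases heights by at most a constant factor. We apply Theorem 1.4 with a fixed large multiple $X_1$ of $X$ in place of $X$. For squarefree $k$ coprime to $c$, we have $k^2\mid F(a,b)$ exactly when $k=dm$ with $d\mid\gcd(a,b)$ and $\iota(a,b)\in\mathcal W_m$. This factorization is unique.

We begin with Theorem 1.3. A pair counted there has $k^2\mid F(a,b)$ for some squarefree $k=dm>M/c$ coprime to $c$. By Lemma 2.2, we may assume that $\iota(a,b)$ is generic.

- If $m>X_1^{5/2}$, Theorem 1.4(c) gives $O(X^{9/2+\epsilon})$ pairs.
- If $m\le X_1^{5/2}<dm$, Theorem 1.4(b), summed over $m$, gives the same bound.
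- If $dm\le X_1^{5/2}$, Theorem 1.4(a) gives $O(X^{7+\epsilon}/k^2+X^{9/2+\epsilon}/k)$ pairs for each $k$. The sum over $k>M/c$ is $O(X^{7+\epsilon}/M+X^{9/2+\epsilon})$.

This proves Theorem 1.3.

For Theorem 1.1, let $\chi(a,b)$ be the indicator function of the condition that $p^2\nmid F(a,b)$ for all $p\mid c$. It is periodic modulo $c^2$, with mean $C_c=\prod_{p\mid c}(1-\rho(p^2)p^{-4})$. Only $O(X)$ pairs have $F=0$, since $\Delta$ vanishes only at the points $(t^3,3t^4)$. Möbius inversion and Theorem 1.3 with $M=X^{5/2}$ therefore give
$$N(X;\alpha,\beta)=\sum_{\substack{dm\le X^{5/2}\\(dm,c)=1}}\mu(dm)\sum_{\substack{H(a,b)<X,\ d\mid(a,b)\\\iota(a,b)\in\mathcal W_m}}\chi(a,b)+O(X^{9/2+\epsilon}).$$
The pairs with $\chi=1$ and $d\mid\gcd(a,b)$ map under $\iota$ onto a union of $O(1)$ classes modulo $3|\alpha^3\beta|c^2d$. By Theorem 1.4(a), the inner sum equals
$$4C_cX^7\frac{\varphi(m)}{d^2m^3}+O\Big(\frac{X^{9/2+\epsilon}}{dm}\Big).$$
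Summing these errors and completing the series each cost $O(X^{9/2+\epsilon})$. For $p\nmid c$ we have $\rho(p^2)p^{-4}=p^{-2}+(p-1)p^{-3}$, so the completed series gives $4C(\alpha,\beta)X^7$. Theorem 1.2 is the case $(\alpha,\beta)=(256,-27)$, in which $\rho(p^2)=p^3$ for $p=2,3$.

It remains to bound the error from below. The constant $C=C(\alpha,\beta)$ is positive, because no $p^2$ divides both $F(1,0)$ and $F(0,1)$. For a large integer $u$, take $X^3=u+\frac12$ and $X'^3=u+1$. The two boxes contain the same values of $a$, and they differ by two strips containing $(\frac83+o(1))X^4$ points in all. Both sides of each strip tend to infinity, so sieving by any fixed finite set of primes shows that
$$N(X';\alpha,\beta)-N(X;\alpha,\beta)\le\big(\tfrac83C+o(1)\big)X^4.$$
On the other hand, $4C(X'^7-X^7)=(\frac{14}3C+o(1))X^4$. So at one of $X$ and $X'$, the error term has absolute value at least $(C-o(1))X^4$. ∎
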